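\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\makeatletter
\renewcommand\subsection{\@startsection{subsection}{2}%
  \z@{.5\linespacing\@plus.7\linespacing}{-.5em}%
  {\normalfont\scshape}}
\makeatother

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\ci}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\fn}{\preccurlyeq}
\newcommand{\Exp}{\mathrm{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathfrak R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\vare}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}

\begin{document}
\title[Patterns of conditional independence]
{Patterns of conditional independence are as hard as well-foundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

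\begin{abstract}
A finite list of conditional independences among real random variables
may imply a further one. The set of valid implications is shown to be
$\Pi^1_1$-complete. Hence conditional independence has no sound and
complete effective calculus, its patterns have no arithmetical or even
hyperarithmetical characterization, and some finite pattern is realized
only by noncomputable distributions. Relations to conjunctive forks and
to undecidability results for discrete variables are discussed.
\end{abstract}

\maketitle

\section{Motivation}

Let $\xi_i$, with $i$ ranging over a finite set $N$, be real random
variables on a probability space, and write $\xi_I=(\xi_i)_{i\in I}$.
For subsets $I,J,K$ of $N$, the \emph{statement}
\begin{equation}\label{stat}
   \xi_I\ci\xi_J\mid\xi_K
\end{equation}
means that $P(AC|\xi_K)=P(A|\xi_K)P(C|\xi_K)$ almost surely whenever the
event $A$ is determined by $\xi_I$ and the event $C$ by $\xi_J$.
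Reichenbach's conjunctive forks \cite{Rei} are such statements about three
indicator functions, supplemented by two covariance inequalities. Chv\'atal,
Mat\'u\v s and Zw\'ol\v s \cite{CMZ} characterized the patterns of
conjunctive forks by a linear system that can be tested in polynomial time.
Their closing remarks place this result within a much older problem:
\begin{center}
\fbox{\emph{Which patterns of conditional independence can occur?}}
\end{center}

Dawid \cite{Daw} and Spohn \cite{Spo} gave the basic rules that all
such patterns obey, and the search for a complete list became a theme of
the subject \cite{Pea}. For variables with finitely many values, Studen\'y
\cite{Stu} showed that no finite list suffices, and Mat\'u\v s \cite{Mat}
finished the case $\abs N=4$. Then Li \cite{Li23} and, independently,
K\"uhne and Yashfe \cite{KY} proved that implication between statements
about discrete variables is undecidable. When values are finite in number,
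this is as bad as it gets: one can list all the patterns that occur by trying
one alphabet after another and applying Tarski's decision procedure.

These results leave open the setting of Dawid and Spohn, where the variables
are unrestricted. That the setting may matter is pointed out in \cite{AKNS},
and there is a reason to hope that the unrestricted one behaves better. The
counterparts of statements \eqref{stat} in database theory are embedded
multivalued dependencies. Their implication problem is undecidable, too
\cite{Her}, but once infinite relations are admitted, G\"odel's completeness
theorem supplies a proof for every true implication. So we ask:
\begin{center}
\fbox{\emph{Does conditional independence have a complete calculus?}}
\end{center}
We shall show that it does not, and we shall determine exactly how hard
both questions are. (Li \cite{LiFO} interpreted arithmetic in the first-order
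theory of independence, using nested quantifiers over random variables. The
implications considered here have no such nesting.)

\section{The main result}

A \emph{rule} consists of finitely many statements \eqref{stat}, called
its \emph{premises}, and one more statement, called its \emph{conclusion}.
It is \emph{valid} if all real random variables that satisfy the premises
satisfy the conclusion. Call a statement \emph{disjoint} if $I,J,K$ are
pairwise disjoint. Call a set of statements on $N$ a \emph{representable
pattern} if it is the set of all statements satisfied by some real
random variables. Since statements depend only on $\sigma$-fields, nothing
changes if the variables take values in arbitrary standard Borel spaces.

Next, we recall some notions from recursion theory \cite[Chapter~16]{Rog}.
A set of integers is $\Pi^1_1$ if membership in it can be expressed as `every
function from integers to integers satisfies such and such arithmetical
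condition'. Complements of $\Pi^1_1$ sets are $\Sigma^1_1$, and sets of both
kinds are \emph{hyperarithmetical}. All recursively enumerable sets, and all
sets definable in first-order arithmetic, are hyperarithmetical. A $\Pi^1_1$
set is \emph{complete} if every $\Pi^1_1$ set is its preimage under a
computable map; such a set is not $\Sigma^1_1$.

\begin{thm}\label{T:main}
The set of valid rules is $\Pi^1_1$-complete, and so is the set of valid
rules all of whose statements are disjoint.
\end{thm}

\begin{cor}\label{C:main}
\leavevmode
\begin{itemize}
\item[(i)] No proof system with a recursively enumerable set of theorems
derives precisely the valid rules.
\item[(ii)] The set of representable patterns is $\Sigma^1_1$ but not
hyperarithmetical.
\item[(iii)] Some representable pattern is represented by no computable
distribution, and not even by a hyperarithmetical one.
\end{itemize}
\end{cor}

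A \emph{tree} is a set of finite sequences of positive integers that is closed
under taking initial segments. By a theorem of Kleene, there are trees
$T_0,T_1,\ldots$ such that the relation $\sigma\in T_e$ is decidable and
\[
   \{e\colon T_e\text{ has no infinite branch}\}
   \quad\text{is $\Pi^1_1$-complete.}
\]
Fix such trees. The heart of the paper is the following reduction.

\begin{thm}\label{T:tree}
From $e$, one can compute a rule $\RR_e$ that is valid if and only if
$T_e$ has no infinite branch.
\end{thm}

The rules $\RR_e$ are constructed in Section~\ref{S:rules}. The `if' part of
Theorem~\ref{T:tree} occupies Section~\ref{S:if}, and the `only if' part
occupies Section~\ref{S:onlyif}. Theorem~\ref{T:main} and its corollary are
deduced in Section~\ref{S:main}. Section~\ref{S:disc} returns to forks and
lists what we leave open.

\section{The rules}\label{S:rules}

\subsection{The idea of the proof}
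The starting point of \cite{CMZ} is that correlations multiply along a fork.
For general variables, conditional expectation operators take the place of
correlations, and they multiply in the same way. One group of premises will
force the orthogonal parts of these operators to represent a prescribed
finitely presented group. Group presentations underlie \cite{Li23,KY} as
well, but by themselves they lead only to undecidability. To get further, we
need premises that force a \emph{limit} to exist. Ours make the powers of one
group element return arbitrarily close to the identity, without saying when.
They rely on the observation, going back to Koopman and von Neumann
\cite{KvN}, that an invariant Hilbert--Schmidt kernel has finite-dimensional
invariant eigenspaces. The return times will spell out a branch of the tree.

\subsection{A group}
Call a sequence $\sigma=(n_1,\ldots,n_k)$ \emph{$e$-dead} if $T_e$ contains
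no $(n'_1,\ldots,n'_k)$ with $n'_i\le n_i$ for all $i$. This property is
decidable. By K\"onig's lemma,
\begin{multline}\label{konig}
\text{if $T_e$ has no infinite branch, then every infinite sequence}\\
\text{of positive integers has an $e$-dead initial segment.}
\end{multline}
In the free group on $x,y,s,t$, put $t_k=s^{-k}ts^k$ and define
\[
   x_{e,\emptyset}=s^exs^{-e},\qquad
   x_{e,(n_1,\ldots,n_k)}
     =t_k^{\,n_k}\,x_{e,(n_1,\ldots,n_{k-1})}\,t_k^{-n_k}.
\]
Let $w_e$ be the commutator $[x_{e,\emptyset},y]$, and let
\[
   \Gamma_0=\big\langle\, x,y,s,t \;\big|\;
   [x_{e,\sigma},y]=1\text{ for all $e$ and all $e$-dead $\sigma$}\,
   \big\rangle .
\]
Higman's theorem \cite{Hig} states that every finitely generated group with a
recursively enumerable set of defining relations embeds in a finitely
presented group. Fix, once and for all, a finitely presented group $\Gamma$
containing $\Gamma_0$.

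All our Hilbert spaces are real. Call an orthogonal operator \emph{almost
periodic} if its finite-dimensional invariant subspaces span a dense subspace.

\begin{lem}\label{L:nobranch}
Let $\pi$ be an orthogonal representation of $\Gamma_0$ with $\pi(t)$ almost
periodic. If $T_e$ has no infinite branch, then $\pi(w_e)=1$.
\end{lem}

\begin{proof}
Each $\pi(t_k)$ is almost periodic. Any finitely many vectors can be
approximated within one of its finite-dimensional invariant subspaces, and on
that subspace some positive power of $\pi(t_k)$ is as close to the identity as
we wish. So the identity lies in the closure of $\{\pi(t_k)^n\colon n\ge1\}$
in the strong operator topology. In this topology the orthogonal operators
form a topological group. Hence $\pi(x_{e,\sigma})$ lies in the closure of
the set of all $\pi(x_{e,\sigma n})$, where $\sigma n$ is $\sigma$ followed
by~$n$. Therefore, if $\pi(x_{e,\sigma})$ fails to commute with $\pi(y)$, then
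so does some $\pi(x_{e,\sigma n})$. If $\pi(w_e)\ne1$, we can repeat this step
forever, starting from $\sigma=\emptyset$. None of the sequences obtained is
$e$-dead, contrary to~\eqref{konig}.
\end{proof}

The proof of the next lemma is modelled on the use of wreath products
in~\cite{NN}.

\begin{lem}\label{L:branch}
If $T_e$ has an infinite branch, then $\Gamma$ acts on a countable set $S$
with a $\Gamma_0$-invariant subset $S_0$ such that all orbits of $t$ in $S_0$
are finite and $w_e$ moves some point of $S_0$.
\end{lem}

\begin{proof}
Let $(N_1,N_2,\ldots)$ be the branch. Let $D$ consist of $0$ and of all pairs
$(k,j)$ with $k\ge1$ and $1\le j<N_k$. For $k\ge1$, let $\tau_k$ permute
$0,(k,1),\ldots,(k,N_k-1)$ cyclically and fix the rest of $D$; for $k\le0$,
let $\tau_k$ be the identity. On $S_0=\Z\times D\times\{1,2,3\}$, set
\[
   s(z,p,h)=(z+1,p,h),\qquad t(z,p,h)=(z,\tau_zp,h).
\]
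Let $y$ transpose $(0,0,1)$ and $(0,0,2)$, and let $x$ transpose $(-e,0,2)$
and $(-e,0,3)$. The orbits of $t$ are finite, and $w_e$ is a $3$-cycle.

To check the relations of $\Gamma_0$, note that
$t_k(z,p,h)=(z,\tau_{z+k}p,h)$. So $x_{e',\sigma}$ transposes
$(e'-e,p,2)$ and $(e'-e,p,3)$ for some $p$, and it commutes with $y$ unless
$e'=e$ and $p=0$. If $e'=e$ and $\sigma=(n_1,\ldots,n_k)$, then
$p=\tau_k^{n_k}\cdots\tau_1^{n_1}0$. Once $\tau_i^{n_i}$ has moved $0$, the
later factors fix its image. Hence $p=0$ only if $N_i$ divides $n_i$ for all
$i$, in which case $\sigma$ is not $e$-dead.

Thus $\Gamma_0$ acts on $S_0$. The induced $\Gamma$-set
$S=\Gamma\times_{\Gamma_0}S_0$ contains $S_0$ as a $\Gamma_0$-invariant subset.
\end{proof}

\subsection{A graph}
Given $e$, add $x,y,s,t,w_e$ as new generators to a finite presentation of
$\Gamma$, along with relations that express them in the old generators.
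Triangulate the resulting presentation complex. This yields a finite connected
two-dimensional simplicial complex $\Delta$, with a base vertex $o$ and
fundamental group $\Gamma$. The five new generators are represented by simple
closed edge paths, any two of which meet only in $o$.

Let $G$ be the graph whose vertices are the simplices of $\Delta$, two of them
being adjacent if one is a face of the other and their dimensions differ by
one. A \emph{flag} is a chain $a\subset b\subset c$ consisting of a vertex,
an edge and a triangle of $\Delta$. A vertex $a$ of a triangle $c$ lies in
two flags $a\subset b\subset c$ and $a\subset b'\subset c$, and we call the
cycle $abcb'$ a \emph{quadrilateral} of $G$. Filling in the quadrilaterals
gives a subdivision of $\Delta$. Consequently, each closed walk at $o$ in $G$
has a \emph{class} in $\Gamma$, and $\Gamma$ is the fundamental group of $G$
modulo the quadrilaterals.

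The five closed paths become cycles of $G$. We call them the $x$-, $y$-,
$s$-, $t$- and $w$-cycle, and we call the first four \emph{generator cycles}.
Write the $w$-cycle, whose class is $w_e$, as $o=v_0,v_1,\ldots,v_m=o$.

\subsection{The premises and the conclusion}
We write $U\fn V$ for the statement $U\ci U\mid V$, which says that $U$ is
almost surely a measurable function of $V$. The variables of $\RR_e$ are
\begin{itemize}
\item $X_v^1,X_v^2,X_v^3$ for each vertex $v$ of $G$, with $X_v^1$ also
      written $X_v$;
\item $Y_v$ for each $v$ on a generator cycle;
\item $R_v$ for each $v$ on the $t$-cycle, and two variables $B$ and $W$;
\item $Z_0,\ldots,Z_{m-1}$ and $Z^*$.
\end{itemize}
Its premises fall into five groups.
\begin{itemize}
\item[(P1)] $X_v^i\ci X_v^j\mid X_u^k$ for all adjacent $u,v$, all $i\ne j$
and all $k$.
\item[(P2)] $X_a\ci X_c\mid X_b$ for all flags $a\subset b\subset c$.
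\item[(P3)] $Y_v\fn X_v$ and $Y_v\ci X_u\mid Y_u$ for all neighbours $u,v$ on
a generator cycle, taken in either order.
\item[(P4)] $Y_o\fn(W,R_o)$ and, for all neighbours $u,v$ on the $t$-cycle,
taken in either order,
\begin{gather*}
   Y_v\ci R_v,\qquad (Y_v,R_v)\ci B,\qquad W\fn(Y_v,R_v),\\
   Y_u\fn(Y_v,B),\qquad R_u\fn(R_v,B).
\end{gather*}
\item[(P5)] $Z_i\fn X_{v_i}$ for $0\le i<m$, and
$Z_{i-1}\ci X_{v_i}\mid Z_i$ for $0<i<m$; moreover,
\[
   Z_{m-1}\ci Z_0,\qquad Z_0\fn Y_o,\qquad Z^*\fn X_o^3,\qquad
   Z^*\ci X_o\mid Z_0 .
\]
\end{itemize}
Its conclusion is $Z^*\ci X_o$.

\section{Proof of the `if' part}\label{S:if}

Throughout this section, we consider random variables that satisfy (P1)--(P5).

\subsection{Forks restated}
For random variables $U$ and $V$, let $L^2(V)$ be the space of
square-integrable functions of $V$, and define
\[
   C(U,V)\colon L^2(V)\to L^2(U),\qquad f\mapsto\Exp[f|U].
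\]
The adjoint of $C(U,V)$ is $C(V,U)$. If $U\ci V\mid F$, then
\begin{equation}\label{mult}
   C(U,V)=C(U,F)\,C(F,V).
\end{equation}
In particular,
\begin{equation}\label{lump}
   \text{if $U\ci V\mid F$ and $F\fn U$, then $\Exp[f|U]=\Exp[f|F]$ for
   $f\in L^2(V)$.}
\end{equation}
We abbreviate $C(X_v,X_u)$ to $C_{vu}$, and we let $H_v$ be the closure of the
range of $C(X_v^1,X_v^3)$.

\subsection{A representation of $\Gamma$}

\begin{lem}\label{L:polar}
There are injective positive operators $P_v$ on $H_v$ and, for adjacent $u,v$,
surjective isometries $U_{vu}\colon H_u\to H_v$ such that $U_{uv}=U_{vu}^{-1}$
and
\begin{equation}\label{polar}
   C_{vu}=P_vU_{vu}=U_{vu}P_u\quad\text{on }H_u .
\end{equation}
There is an orthogonal representation $\pi$ of $\Gamma$ on $H_o$, commuting
with $P_o$, such that every closed walk $o=u_0,u_1,\ldots,u_k=o$ of class $g$
satisfies
\begin{equation}\label{walk}
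   \pi(g)=U_{u_0u_1}\cdots U_{u_{k-1}u_k},\qquad
   C_{u_0u_1}\cdots C_{u_{k-1}u_k}=P_o^k\,\pi(g)\quad\text{on }H_o .
\end{equation}
\end{lem}

\begin{proof}
Fix adjacent $u,v$ and write
\[
   h_{ik}=C(X_v^i,X_u^k),\qquad M_{ij}=C(X_v^i,X_v^j),\qquad
   M'_{kl}=C(X_u^k,X_u^l).
\]
By (P1) and \eqref{mult},
\[
   M_{ij}=h_{ik}h_{jk}^*\ \text{ if }i\ne j,\qquad
   M'_{kl}=h_{ik}^*h_{il}\ \text{ if }k\ne l,
\]
the remaining index being arbitrary in each case. Since
\[
   h_{11}M'_{13}=h_{11}h_{31}^*h_{33}=M_{13}h_{33},
\]
the operator $C_{vu}=h_{11}$ maps $H_u$ into $H_v$. Since
$M_{13}=h_{11}h_{31}^*$, the space $H_v$ lies in the closure of the range of
$h_{11}$, and so $C_{uv}=h_{11}^*$ is injective on $H_v$. The same holds with
$u$ and $v$ switched. Hence $C_{vu}\colon H_u\to H_v$ and
$C_{uv}\colon H_v\to H_u$ are injective and adjoint to each other. Furthermore,
\[
   M_{12}M_{23}=h_{11}(h_{21}^*h_{22})h_{32}^*
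   =h_{11}(h_{11}^*h_{12})h_{32}^*=C_{vu}C_{uv}M_{13}.
\]
The operators $M_{ij}$ do not involve $u$, and so the restriction of
$C_{vu}C_{uv}$ to $H_v$ is the same for all neighbours $u$ of $v$. Let $P_v$ be
its positive square root. Now \eqref{polar} is the polar decomposition of
$C_{vu}\colon H_u\to H_v$, and taking adjoints gives $U_{uv}=U_{vu}^{-1}$.

For each flag $a\subset b\subset c$, premise (P2) gives
\[
   C_{ac}=C_{ab}C_{bc}=P_a^2\,U_{ab}U_{bc}\quad\text{on }H_c .
\]
As $P_a$ is injective, $U_{ab}U_{bc}$ does not depend on $b$. So the product of
the $U$'s around each quadrilateral is the identity, and the first formula in
\eqref{walk} defines a representation of $\Gamma$. The remaining assertions
follow from \eqref{polar}.
\end{proof}

\subsection{Almost periodicity}
For $v$ on a generator cycle, put $H'_v=H_v\cap L^2(Y_v)$.

\begin{lem}\label{L:ap}
The space $H'_o$ is invariant under $P_o$ and $\pi(\Gamma_0)$, and the
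restriction of $\pi(t)$ to $H'_o$ is almost periodic.
\end{lem}

\begin{proof}
Let $u,v$ be neighbours on a generator cycle. By (P3) and \eqref{lump}, the
restriction of $C_{vu}$ to $L^2(Y_u)$ is $C(Y_v,Y_u)$. So $C_{vu}$ maps $H'_u$
into $H'_v$, and $C_{uv}$ maps $H'_v$ into $H'_u$. It follows that $H'_u$ is
invariant under $P_u^2$, and hence under every continuous function of $P_u$.
Since $U_{vu}$ is the strong limit of $C_{vu}(P_u+\delta)^{-1}$ as
$\delta\downarrow0$, it maps $H'_u$ into $H'_v$. This proves the first
assertion.

To prove the second, let $\mu_v$ and $\nu_v$ be the laws of $Y_v$ and $R_v$
for $v$ on the $t$-cycle, and identify $L^2(Y_v)$ with $L^2(\mu_v)$. Fix a
bounded measurable function $\varphi$. By (P4), there are bounded measurable
$F_v$ with $\varphi(W)=F_v(Y_v,R_v)$. Let $Q_v$ be the integral operator on
$L^2(Y_v)$ with kernel
\[
   q_v(z,z')=\int F_v(z,r)F_v(z',r)\,\nu_v(dr).
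\]
It is positive and Hilbert--Schmidt. We claim that neighbours $u,v$ on the
$t$-cycle satisfy
\begin{equation}\label{inter}
   C(Y_v,Y_u)\,Q_u=Q_v\,C(Y_v,Y_u).
\end{equation}

To justify this claim, use (P4) to write $Y_u=\alpha_B(Y_v)$ and
$R_u=\beta_B(R_v)$. Conditionally on $B=b$, for almost every $b$, the pairs
$(Y_v,R_v)$ and $(Y_u,R_u)$ have laws $\mu_v\times\nu_v$ and
$\mu_u\times\nu_u$. So $\alpha_b$ carries $\mu_v$ to $\mu_u$, and $\beta_b$
carries $\nu_v$ to $\nu_u$. Moreover,
\[
   F_u(\alpha_b(z),\beta_b(r))=F_v(z,r)\quad
   \text{for $(\mu_v\times\nu_v)$-almost all }(z,r).
\]
Therefore $q_u(\alpha_b(z),\alpha_b(z'))=q_v(z,z')$ almost everywhere. Since
$Y_v\fn(Y_u,B)$, the map $\alpha_b$ is invertible up to null sets. Hence the
operator $A_bf=f\circ\alpha_b$ is an isometry of $L^2(Y_u)$ onto $L^2(Y_v)$
with $A_bQ_u=Q_vA_b$. As $B$ is independent of $Y_v$, the operator
$C(Y_v,Y_u)$ is the average of the $A_b$ over the law of $B$, and
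\eqref{inter} follows.

Let $L$ be the product of the operators $C(Y_v,Y_u)$ around the $t$-cycle. By
\eqref{inter}, both $L$ and $L^*$ commute with $Q_o$. So each eigenspace of
$Q_o$ with a nonzero eigenvalue is finite-dimensional and invariant under $L$
and $L^*$. As $\varphi$ varies, these eigenspaces span a dense subspace of
$L^2(Y_o)$. Indeed, if $f$ is orthogonal to all of them, then for every
$\varphi$,
\[
   0=\langle Q_of,f\rangle=\big\|\,\Exp[f\varphi(W)|R_o]\,\big\|^2 .
\]
Then $f$ is orthogonal to all products $\varphi(W)\psi(R_o)$ of bounded
functions, and hence to $L^2(W,R_o)$. This space contains $L^2(Y_o)$ by (P4),
and so $f=0$.

The subspace $H'_o$ is invariant under $L$ and $L^*$, so the orthogonal
projection onto it commutes with both. Projecting the eigenspaces, we get
finite-dimensional subspaces $E$ of $H'_o$ that are invariant under $L$ and
$L^*$ and span a dense subspace of $H'_o$. On $H'_o$ we have
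$L=P_o^\ell\pi(t)$ by \eqref{walk}, with $\ell$ the length of the $t$-cycle.
Each $E$ is invariant under $LL^*=P_o^{2\ell}$, so the injective operator
$P_o^\ell$ maps it onto itself. Hence $E$ is invariant under $\pi(t)$.
\end{proof}

\subsection{The proof}
Suppose that $T_e$ has no infinite branch. By Lemmas~\ref{L:nobranch}
and~\ref{L:ap}, the operator $\pi(w_e)$ is the identity on $H'_o$.

Take any $f$ in $L^2(Z^*)$ with mean zero, and put $g=\Exp[f|X_o]$. Since
$Z^*\fn X_o^3$, we have $g\in H_o$. By (P5) and \eqref{lump}, we have
$g\in L^2(Z_0)$, and so $g\in H'_o$. Repeated use of (P5) and \eqref{lump}
shows that
\[
   g'=C_{v_{m-1}v_{m-2}}\cdots C_{v_1v_0}\,g
\]
is a function of $Z_{m-1}$. Since $Z_{m-1}$ is independent of $Z_0$ and $g$
has mean zero, \eqref{walk} yields
\[
   0=\langle g',g\rangle=\langle C_{v_mv_{m-1}}g',g\rangle
    =\langle P_o^m\pi(w_e)^{-1}g,g\rangle=\langle P_o^mg,g\rangle .
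\]
As $P_o$ is positive and injective, $g=0$. Thus $Z^*$ is independent of $X_o$,
and $\RR_e$ is valid.\qed

\section{Proof of the `only if' part}\label{S:onlyif}

\subsection{Random signs with prescribed correlations}
In \cite{CMZ}, finitely many events are given small prescribed covariances by
a Fourier expansion. We need a version for infinitely many events, and we get
it from a random matching. The next lemma is a special case of a
construction of Shearer \cite{She}; we include its short proof.

Consider a countable, locally finite graph, whose vertices and edges we call
\emph{nodes} and \emph{links}. Suppose that each link has a positive weight.
For a finite matching $M$, let $\wt(M)$ be the product of the weights of its
links.

\begin{lem}\label{L:match}
If the weights of the links at each node sum to at most $1/4$, then there is
a random matching $\mm$ such that $P(M\subseteq\mm)=\wt(M)$ for all finite
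matchings $M$.
\end{lem}

\begin{proof}
For a finite set $\Lambda$ of nodes, let
$\zeta(\Lambda)=\sum_M(-1)^{\abs M}\wt(M)$, the sum being taken over the
matchings inside $\Lambda$. For each $p$ in $\Lambda$,
\[
   \zeta(\Lambda)=\zeta(\Lambda-p)-\textstyle\sum_q\wt(pq)\,\zeta(\Lambda-p-q),
\]
where $q$ runs over the neighbours of $p$ in $\Lambda$. By induction on
$\abs\Lambda$, it follows that $\zeta(\Lambda)\ge\frac12\zeta(\Lambda-p)>0$.
Give each matching $M$ inside $\Lambda$ the mass
$\wt(M)\,\zeta(\Lambda\setminus\bigcup M)$. By inclusion and exclusion, the
matchings that contain a given $M$ have total mass $\wt(M)$; in particular,
the masses sum to one. These inclusion probabilities determine the
distribution. So the distributions for different $\Lambda$ are consistent, and
Kolmogorov's extension theorem applies.
\end{proof}

Given $\mm$, toss a fair coin for each link of $\mm$ and for each unmatched
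node. This assigns a sign $\vare_p=\pm1$ to each node $p$, with matched nodes
getting equal signs. For a finite set $\Lambda$ of nodes, the mean of
$\prod_{p\in\Lambda}\vare_p$ is the probability that $\Lambda$ is a union of
links of $\mm$, and so
\[
   \Exp\textstyle\prod_{p\in\Lambda}\vare_p
   =\sum\{\wt(M)\colon M\text{ is a perfect matching of }\Lambda\}.
\]
This formula has two consequences.
\begin{itemize}
\item[(A)] Disjoint sets of nodes with no links between them carry mutually
independent families of signs.
\item[(B)] If links $pq$, $qr$, $pr$ have weights $\rho$, $\rho$, $\rho^2$,
then $(\vare_p,\vare_q,\vare_r)$ has the distribution
$\frac18(1+\rho\vare_p\vare_q)(1+\rho\vare_q\vare_r)$, and so
$\vare_p\ci\vare_r\mid\vare_q$.
\end{itemize}

\subsection{The construction}
Suppose that $T_e$ has an infinite branch, and take $S$ and $S_0$ from
Lemma~\ref{L:branch}. We have to satisfy (P1)--(P5) and violate the conclusion.

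Choose a spanning tree of $G$ that contains all edges of the five cycles
except the last edge of each. For adjacent $u,v$, let $\lambda(u,v)$ be the
class of the walk that goes from $o$ to $u$ in the tree, crosses to $v$, and
returns to $o$ in the tree. Then $\lambda(v,u)=\lambda(u,v)^{-1}$. On each of
the five cycles, $\lambda$ equals $1$ except on the last edge, where it equals
the class of the cycle. For a flag $a\subset b\subset c$, the product
$\lambda(a,b)\lambda(b,c)$ does not depend on $b$; call it $\lambda(a,c)$.

The nodes are the triples $(v,i,j)$ with $v$ a vertex of $G$, $i\in\{1,2,3\}$
and $j\in S$. For every $j$ in $S$, link $(v,i,j)$
\begin{itemize}
\item to $(u,k,\lambda(u,v)j)$, with weight $\rho$, for all neighbours $u$ of
$v$ and all $k$;
\item to $(v,k,j)$, with weight $\rho^2$, for all $k\ne i$.
\end{itemize}
Whenever $a$ is a vertex of a triangle $c$ of $\Delta$, also link $(c,1,j)$ to
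$(a,1,\lambda(a,c)j)$, with weight $\rho^2$. Finally, with $\ell$ the length of
the $t$-cycle, give each vertex $v$ of this cycle isolated \emph{spare} nodes
indexed by $S_0\times\{1,\ldots,\ell\}$. The degrees are bounded, and so
Lemma~\ref{L:match} applies when $\rho>0$ is small. Take $\mm$ and the signs
as above.

Let $X_v^i$ be the family of signs at the nodes $(v,i,j)$ with $j\in S$, and
let $Y_v$ be the family of signs at the nodes $(v,1,j)$ with $j\in S_0$. If $v$
has spare nodes, include their signs in both $X_v^1$ and $Y_v$. Choose $j_0$ in
$S_0$ that is moved by $w_e$. Let $Z_i$ be the sign at $(v_i,1,j_0)$, and let
$Z^*$ be the sign at $(o,3,j_0)$. The variables $B$, $W$, $R_v$ will be
defined when we come to (P4).

\subsection{The proof}\leavevmode

{\sc Premises (P1) and (P2).} The nodes of the three variables in any one of
these statements induce isolated nodes and disjoint triangles. Each triangle
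has one node in each variable, and its two links at the node of the
conditioning variable have weight $\rho$, while the third has weight $\rho^2$.
So the statement holds by (A) and (B).

{\sc Premises (P3).} Here $\lambda(u,v)$ belongs to $\Gamma_0$ and preserves
$S_0$. By (A), the pair $(Y_v,Y_u)$ is independent of the signs of $X_u$ that
are not in $Y_u$.

{\sc Premises (P5) and the conclusion.} For $0<i<m$, the only node of $X_{v_i}$
linked to the node of $Z_{i-1}$ is that of $Z_i$, and the only node of $X_o$
linked to the node of $Z^*$ is that of $Z_0$. The node of $Z_{m-1}$ is linked
to $(o,1,w_e^{-1}j_0)$ and not to $(o,1,j_0)$. So (A) gives the independence
statements in (P5); the other statements in (P5) hold by construction. Since
$\Exp[Z^*Z_0]=\rho^2\ne0$, the conclusion fails.

{\sc Premises (P4).} For $v$ on the $t$-cycle, index the signs in $Y_v$ by
$S_0\times\{0,\ldots,\ell\}$, with $0$ marking the nodes that are not spare.
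Split this index set into the finite \emph{blocks}
$O\times\{0,\ldots,\ell\}$, where $O$ runs over the orbits of $t$ in $S_0$. Let
$\Theta$ be the group of signed permutations of the index set that preserve
every block. Being a countable product of finite groups, $\Theta$ is compact
and metrizable.

Links among the nodes of these $Y_v$ join neighbours on the cycle and stay
within blocks. Over one block, there are $\ell\abs O$ such links, while each
$v$ has $(\ell+1)\abs O$ nodes. We can therefore arrange the nodes over this
block in $(\ell+1)\abs O$ \emph{rows} so that each row has precisely one node
of each $Y_v$, and any two of these nodes that are matched by $\mm$ share a
row. To do so, put each matched pair in a row of its own and fill the vacant
places by any fixed procedure.

Let $\kappa_v$ be the element of $\Theta$ that sends, in every row, the index
of the node of $Y_v$ to the index of the node of $Y_o$, with signs chosen so
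that $\kappa_vY_v=Y_o$. Let $B=(\kappa_v)_v$. Given $\mm$, the blocks are
independent. Within a block, reversing all signs in any set of rows preserves
their conditional distribution and leaves $B$ unchanged, and such reversals act
transitively on the values of $Y_v$ in that block. Hence $Y_v$ is uniformly
distributed given $\mm$ and $B$. In particular, it is independent of $B$.

Let $R$ have the Haar distribution on $\Theta$, independently of everything
else, and set
\[
   R_v=R\kappa_v,\qquad W=RY_o .
\]
Each $R_v$ has the Haar distribution and is independent of $(Y_v,B)$. So
$Y_v$, $R_v$, $B$ are mutually independent. The remaining statements of (P4)
follow from
\[
   W=R_vY_v,\quad Y_o=R_o^{-1}W,\quad
   Y_u=\kappa_u^{-1}\kappa_vY_v,\quad R_u=R_v\kappa_v^{-1}\kappa_u .
\]
All our variables take values in standard Borel spaces, and so $\RR_e$ is not
valid.\qed

\section{From trees to the main result}\label{S:main}

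Code a distribution on $\R^N$ by the values of its distribution function at
rational points. Being such a code is an arithmetical condition: it amounts to
nonnegativity on rational boxes, continuity from the right, and the correct
limits at infinity. A distribution is called hyperarithmetical if its code is.
Computable distributions are among these.

\begin{lem}\label{L:upper}
Satisfying a given statement is an arithmetical property of the code.
\end{lem}

\begin{proof}
Partition $\R^K$ into finitely many half-open boxes by cutting each axis at
the multiples of $2^{-n}$ in $[-n,n]$. Let $\mathcal D_n$ be the corresponding
family of events, with null events left out. Let $A$ and $C$ be the events
that $\xi_I$ and $\xi_J$ fall in given half-open rational boxes. By the
martingale convergence theorem,
\[
   \sum_{D\in\mathcal D_n}\Big|P(ACD)-\frac{P(AD)P(CD)}{P(D)}\Big|
\]
tends to $\Exp\,\abs{P(AC|\xi_K)-P(A|\xi_K)P(C|\xi_K)}$ as $n\to\infty$.
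Statement \eqref{stat} holds if and only if this limit is zero for all such
$A$ and $C$.
\end{proof}

That functional dependence can be simulated by disjoint statements was shown
for discrete variables by Li \cite{Li22}. The idea carries over.

\begin{lem}\label{L:disjoint}
From any rule, one can compute a rule with disjoint statements that is valid if
and only if the given one is.
\end{lem}

\begin{proof}
Replace each variable $\xi_i$ by three variables $\xi_i^1,\xi_i^2,\xi_i^3$, and
replace each statement \eqref{stat} by $\xi_I^1\ci\xi_J^2\mid\xi_K^3$. For all
$i$ and all $a\ne b$, add the premise that, given $\xi_i^b$, the variable
$\xi_i^a$ is independent of the family of all remaining variables. A
counterexample to the old rule gives one to the new rule, with
$\xi_i^1=\xi_i^2=\xi_i^3=\xi_i$.

Conversely, suppose that the added premises hold. Let $\mathcal C_i$ be the
intersection of the completed $\sigma$-fields of $\xi_i^1,\xi_i^2,\xi_i^3$. As
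$L^2(\xi_i^1)$ is separable, $\mathcal C_i$ is generated up to null sets by a
real random variable $\eta_i$. An event determined by each of two of the three
copies is independent of itself given the third, and so it belongs to
$\mathcal C_i$. For a bounded function $f$ of $\xi_i^a$, the conditional
expectation of $f$ given all the other variables is a function of each of the
other two copies. Hence it equals $\bar f=\Exp[f|\eta_i]$.

Consider a product of bounded functions of distinct variables $\xi_i^a$ and a
bounded function of $\eta_N$. By what we have just shown, its mean does not
change when the factors $f$ are replaced, one at a time, by $\bar f$. It
follows that, for bounded $f_i(\xi_i^1)$ and $g_j(\xi_j^2)$,
\[
   \Exp\Big[\prod_{i\in I}f_i\prod_{j\in J}g_j\,\Big|\,\xi_K^3\Big]
   =\Exp\Big[\prod_{i\in I}\bar f_i\prod_{j\in J}\bar g_j\,\Big|\,\eta_K\Big].
\]
Every bounded function of $\eta_i$ occurs as some $\bar f_i$ and as some
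$\bar g_i$. Therefore $\xi_I^1\ci\xi_J^2\mid\xi_K^3$ if and only if
$\eta_I\ci\eta_J\mid\eta_K$. So a counterexample to the new rule yields one to
the old rule.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:upper}, validity means that every code satisfies an
arithmetical condition, and so both sets are $\Pi^1_1$. They are complete by
Theorem~\ref{T:tree} and Lemma~\ref{L:disjoint}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
By Theorem~\ref{T:main}, the set of valid rules is not $\Sigma^1_1$, which
gives~(i). The set of representable patterns is $\Sigma^1_1$ by
Lemma~\ref{L:upper}. A rule fails to be valid if and only if one of the finitely
many sets of statements that contain its premises and omit its conclusion is a
representable pattern. So the set of representable patterns is not $\Pi^1_1$,
which gives~(ii). Kleene's theorem on restricted quantification
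\cite[4D.3]{Mos} shows that every condition of the form `some
hyperarithmetical function satisfies such and such arithmetical condition' is
$\Pi^1_1$. If (iii) were false, representability would be a condition of this
form.
\end{proof}

\section{Concluding remarks}\label{S:disc}

1. Delete from $\RR_e$ the premises (P3), (P4) and $Z_0\fn Y_o$. In each
remaining statement, $I$ and $J$ are singletons and $\abs K\le1$, as in a fork.
The resulting rule makes sense for any finitely presented group $\Gamma$ and
any word $w$ in place of $w_e$, and it is valid if and only if $w=1$ in
$\Gamma$. Indeed, the last argument of Section~\ref{S:if} applies when $w=1$,
and otherwise Section~\ref{S:onlyif} applies with $S=\Gamma$. So the word
problem enters as soon as the events of \cite{CMZ} are replaced by arbitrary
random variables. The step from there to well-foundedness is due to (P4), the
only group of premises in which variables are taken in pairs.

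2. The distributions of Section~\ref{S:onlyif} are built from infinitely many
coin tosses and involve functional dependences. Theorem~\ref{T:main} therefore
does not locate the complexity of validity for variables with countably many
values, or for variables with a positive joint density. We do not know whether
either of these problems is $\Pi^1_1$-complete.

3. The linear system of \cite{CMZ} supplies a short certificate for each
representable pattern of forks, and a finite distribution certifies each
pattern of finitely valued variables. By Corollary~\ref{C:main}, no kind of
finite, effectively checkable certificate exists for all representable
patterns of real random variables, and none exists for all the
nonrepresentable ones.

\begin{thebibliography}{99}

\bibitem{AKNS} M.~Abo Khamis, P.~G.~Kolaitis, H.~Q.~Ngo and D.~Suciu,
Decision problems in information theory, arXiv:2004.08783.

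\bibitem{CMZ} V.~Chv\'atal, F.~Mat\'u\v s and Y.~Zw\'ol\v s,
Patterns of conjunctive forks, arXiv:1608.03949.

\bibitem{Daw} A.~P.~Dawid, Conditional independence in statistical theory,
\emph{J. Roy. Statist. Soc. Ser. B} \textbf{41} (1979), 1--31.

\bibitem{Her} C.~Herrmann, On the undecidability of implications between
embedded multivalued database dependencies, \emph{Inform. and Comput.}
\textbf{122} (1995), 221--235.

\bibitem{Hig} G.~Higman, Subgroups of finitely presented groups,
\emph{Proc. Roy. Soc. London Ser. A} \textbf{262} (1961), 455--475.

\bibitem{KvN} B.~O.~Koopman and J.~von Neumann, Dynamical systems of continuous
spectra, \emph{Proc. Nat. Acad. Sci. USA} \textbf{18} (1932), 255--263.

\bibitem{KY} L.~K\"uhne and G.~Yashfe, On entropic and almost multilinear
representability of matroids, arXiv:2206.03465.

\bibitem{Li22} C.~T.~Li, The undecidability of conditional affine information
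inequalities and conditional independence implication with a binary constraint,
arXiv:2104.05634.

\bibitem{LiFO} C.~T.~Li, First-order theory of probabilistic independence and
single-letter characterizations of network capacity region, arXiv:2108.07324.

\bibitem{Li23} C.~T.~Li, Undecidability of network coding, conditional
information inequalities, and conditional independence implication,
\emph{IEEE Trans. Inform. Theory} \textbf{69} (2023), 3493--3510.

\bibitem{Mat} F.~Mat\'u\v s, Conditional independences among four random
variables III: Final conclusion, \emph{Combin. Probab. Comput.} \textbf{8}
(1999), 269--276.

\bibitem{Mos} Y.~N.~Moschovakis, \emph{Descriptive Set Theory}, 2nd ed.,
American Mathematical Society, 2009.

\bibitem{NN} B.~H.~Neumann and H.~Neumann, Embedding theorems for groups,
\emph{J. London Math. Soc.} \textbf{34} (1959), 465--479.

\bibitem{Pea} J.~Pearl, \emph{Probabilistic Reasoning in Intelligent Systems},
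Morgan Kaufmann, 1988.

\bibitem{Rei} H.~Reichenbach, \emph{The Direction of Time},
University of California Press, 1956.

\bibitem{Rog} H.~Rogers, Jr., \emph{Theory of Recursive Functions and Effective
Computability}, McGraw-Hill, 1967.

\bibitem{She} J.~B.~Shearer, On a problem of Spencer, \emph{Combinatorica}
\textbf{5} (1985), 241--245.

\bibitem{Spo} W.~Spohn, Stochastic independence, causal independence, and
shieldability, \emph{J. Philos. Logic} \textbf{9} (1980), 73--99.

\bibitem{Stu} M.~Studen\'y, Conditional independence relations have no finite
complete characterization, in: \emph{Transactions of the 11th Prague
Conference}, vol.~B, Kluwer, 1992, 377--396.

\end{thebibliography}
\end{document}
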